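\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Fluid limit theorems for stochastic hybrid systems:\\ a proof with one test function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the law of large numbers with exponential convergence speed of Pakdaman, Thieullen and Wainrib for stochastic hybrid systems. The exponential of the discounted squared error decreases in mean, and Markov's inequality then gives the theorem. The proof starts from the definition of the process. It needs no martingale decomposition, random time change, union bound or Gronwall lemma, and it yields an explicit bound for every population size. The same two lemmas give the Langevin approximation and the functional central limit theorem.
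\end{abstract}

\begin{center}
\small Mathematics Subject Classification: Primary 60F17, 60F10, 60J25; Secondary 92C20
\end{center}

\section{Introduction}

This paper is about piecewise deterministic Markov processes \cite{Davis} that make jumps of order $1/N$ at a rate of order $N$ and follow a differential equation in between. Pakdaman, Thieullen and Wainrib \cite{PTW} determined their behavior for large $N$ in order to study channel noise in neurons. Our aim is a simpler proof of their main theorem, the law of large numbers with exponential speed \cite[Theorem 2.1]{PTW}.

The example to keep in mind is a membrane with $N$ ion channels. Each channel opens at rate $\alpha(V_N)$ and closes at rate $\beta(V_N)$. The potential obeys $\dot V_N=f(V_N,u_N)$, where $u_N$ is the fraction of open channels. The theorem compares $X_N=(V_N,u_N)$ with the solution $x=(v,g)$ of
\[
\dot v=f(v,g),\qquad \dot g=(1-g)\alpha(v)-g\beta(v).
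\]
It says that $\sup_{[0,T]}|X_N-x|^2$ exceeds a small $\Delta$ with a probability that is exponentially small in $N\Delta$.

Our proof works directly with $W=1+N|X_N-x|^2$. Expanding the square shows that the drift of $W$ and its variance per unit time are \emph{both} at most a constant times $W$. One discount factor $e^{-\gamma t}$ therefore pays for both, and for suitable constants $a$ and $\gamma$,
\begin{equation}\label{test}
U=\exp\bigl(e^{-\gamma t}\,W/a\bigr)
\end{equation}
decreases in mean until the squared error reaches $\Delta$. At that moment $U$ is exponentially large in $N\Delta$, so this event is exponentially unlikely.

Fluid limits of jump processes go back to Kurtz \cite{Kurtz}. The proofs of the exponential estimate known to us have three stages. First the noise is isolated, either as a martingale (\cite{PTW}, following Austin \cite{Austin}; Darling and Norris \cite[Theorem 4.2]{DN}) or as a family of time-changed Poisson processes (the representation of \cite[Chapter 11]{EK}). Next an exponential maximal inequality is proved for each component and each sign of the noise, and the bounds are added. Finally Gronwall's lemma carries the estimate from the noise to the error. Warnke's short proof in discrete time \cite{Warnke} has the same plan. Here only the calculation behind the maximal inequality remains, and it is done once, on the error itself. Armbruster \cite{Armbruster} has an elementary proof of mean-square convergence for jump processes, but it gives no exponential estimate.

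The tools we use are known. Bounding an exit probability by a test function is Kushner's method \cite{Kushner}. Exponentials of quadratic forms are used by Steinhardt and Tedrake \cite{ST} in control, and by Barbour, Luczak and Xia \cite{BLX} for population processes near a stable equilibrium. The observation that a squared distance bounds its own variance, and the use of decreasing weights to absorb this variance, appear in work on stochastic gradient descent \cite{HLPR,LNNEN}. Bohman's widening error envelopes \cite{Bohman} replace Gronwall's lemma much as our discount factor does. Closest in purpose is the work of Liu, Jafarpour and Chen \cite{LJC}. They confine diffusions and discrete-time systems to a tube around the noiseless path, using a spherical average of exponentials as test function. Our contribution is to observe that \eqref{test} proves the whole hybrid fluid limit theorem, with no stability assumption.

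For completeness we also derive the central limit theorems of \cite{PTW} from the same two lemmas. That part follows the classical plan of \cite{Kurtz} and \cite[Chapter 11]{EK}. Our claim of simplification concerns the law of large numbers.

Section 2 states the model and the results, and section 3 applies them to neuron models. Section 4 contains the entire proof of the law of large numbers (\textbf{Theorem 2.1}). Section 5 treats the fluctuations (\textbf{Theorems 2.2--2.4}).

\section{Model and main results}

\subsection{Model}

\paragraph{Stochastic hybrid model $(S_N)$}
There are $q$ populations of $N$ agents, and an agent of population $j$ has $r_j$ possible states. Put $d=\sum_j r_j$. Let $E$ be the set of $y=(v,\be)\in\R^p\times\R^d$ such that each block $\be^{(j)}\in\R^{r_j}$ is a probability vector. We are given $C^1$ functions $f:\R^{p+d}\to\R^p$ and $\alpha^{(j)}_{k,l}:\R^{p+d}\to\R$, the latter nonnegative on $E$. All norms are Euclidean.

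We label the transition $k\to l$ ($k\ne l$) in population $j$ by the vector $\ell\in\R^{p+d}$ with entry $-1$ at $(j,k)$, entry $+1$ at $(j,l)$ and zeros elsewhere. Thus $|\ell|^2=2$. Set
\[
\lambda_\ell(y)=\be^{(j)}_k\,\alpha^{(j)}_{k,l}(y).
\]
The right-continuous process $X_N=(V_N,\be_N)$ starts from a point of $E$ whose proportions are multiples of $1/N$. It jumps from $y$ to $y+\ell/N$ at rate $N\lambda_\ell(y)$. Between jumps $\be_N$ is constant and $\dot V_N=f(X_N)$.

\paragraph{Deterministic model $(D)$}
Let $x(t)=(v(t),\mathbf g(t))$ solve
\[
\dot x=F(x),\qquad F=(f,0)+\sum_\ell\lambda_\ell\,\ell,\qquad x(0)\in E.
\]
The equation for each $\mathbf g^{(j)}$ is a forward Kolmogorov equation, so $x$ stays in $E$. Rounding the partial sums of each $\mathbf g^{(j)}(0)$ down to multiples of $1/N$ gives initial conditions for $(S_N)$ such that
\begin{equation}\label{round}
|X_N(0)-x(0)|\le\sqrt d/N.
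\end{equation}

\subsection{Law of large numbers}

Fix $T>0$ and consider the hypotheses
\begin{center}
(H1$'$): $x$ exists on $[0,T]$;\qquad (H2$'$): $x$ exists and is bounded on $[0,\infty)$.
\end{center}
Hypotheses (H1) and (H2) of \cite{PTW} ask in addition that $V_N$ be bounded uniformly in $N$, which we do not need. The process can explode only after leaving every bounded set, and in that case the supremum below is infinite.

Let $\rho=1+\sup_t|v(t)|$, the supremum being over $[0,T]$, or over $[0,\infty)$ under (H2$'$). The set $K=\{(v,\be)\in E:|v|\le\rho\}$ is compact and convex. Since $F$ is $C^1$, there is $\kappa>0$ such that
\begin{equation}\label{kappa}
\ip{y-y'}{F(y)-F(y')}\le\kappa|y-y'|^2,\qquad \sum_\ell\lambda_\ell(y)\le\kappa\qquad(y,y'\in K).
\end{equation}
Under (H2$'$), $\kappa$ does not depend on $T$. Define
\[
P_N(T,\Delta)=\PP\Bigl[\sup_{0\le t\le T}|X_N(t)-x(t)|^2>\Delta\Bigr].
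\]

\begin{thm}\label{LLN}
Assume \textup{(H1$'$)}. Let $N\ge1$, $0<\Delta\le1$, $a\ge3\sqrt\Delta+2/N$ and $\gamma=2\kappa+12\kappa/a$. Then
\begin{equation}\label{main}
P_N(T,\Delta)\le\exp\Bigl(\frac{1+N|X_N(0)-x(0)|^2-N\Delta e^{-\gamma T}}{a}\Bigr).
\end{equation}
In particular, if $X_N(0)\to x(0)$, then $\sup_{[0,T]}|X_N-x|\to0$ in probability, and for $0<\Delta<\min(1,16\kappa^2T^2)$,
\begin{equation}\label{speed}
\limsup_{N\to\infty}\frac1N\log P_N(T,\Delta)\le-\frac{\Delta e^{-2\kappa T-1}}{12\kappa T}\le-\frac{\Delta e^{-B(T)T}}{CT},
\end{equation}
where $B(T)=\kappa T$ and $C=12\kappa e^{\kappa+1}$. Under \textup{(H2$'$)}, $B(T)$ is proportional to $T$ and $C$ does not depend on $T$.
\end{thm}

With the initial conditions \eqref{round}, this contains every assertion of \cite[Theorem 2.1]{PTW}.

\subsection{Langevin approximation}

In the next three theorems we assume (H1$'$) and $\sqrt N(X_N(0)-x(0))\to0$. This covers both equal initial conditions and \eqref{round}. Processes converge in law in the Skorokhod space on $[0,T]$. Define
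\[
R_N(t)=\sqrt N\Bigl(X_N(t)-X_N(0)-\int_0^tF(X_N(s))\,ds\Bigr),\qquad G=\sum_\ell\lambda_\ell\,\ell\ell^{\top}.
\]

\begin{thm}\label{Langevin}
The process $R_N$ converges in law to $R(t)=\int_0^tG(x(s))^{1/2}d\mathbf B_s$, where $\mathbf B$ is a standard Brownian motion in $\R^{p+d}$.
\end{thm}

\paragraph{Remark}
The matrix $G$ is block diagonal and its $v$-block is zero. With $H_{k,l}=\be^{(j)}_k\alpha^{(j)}_{k,l}+\be^{(j)}_l\alpha^{(j)}_{l,k}$, block $j$ has diagonal entries $\sum_{l\ne k}H_{k,l}$ and off-diagonal entries $-H_{k,l}$. The arXiv version of \cite[Theorem 2.2]{PTW} prints $+H_{k,l}$. The minus sign is necessary, because the coordinates of $R_N$ in block $j$ add up to zero.

\subsection{Functional central limit theorem and exit problem}

Put $Z_N=\sqrt N(X_N-x)$ and $J(t)=DF(x(t))$. The next two statements are Theorems 2.3--2.5 of \cite{PTW}.

\begin{thm}\label{CLT}
The process $Z_N$ converges in law to the Gaussian process $Z$ defined by $dZ=JZ\,dt+dR$, $Z(0)=0$. The function $\Psi(t,\theta)=\EE[e^{i\ip{\theta}{Z(t)}}]$ satisfies
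\[
\partial_t\Psi=\ip{\theta}{J(t)\nabla_\theta\Psi}-\tfrac12\ip{\theta}{G(x(t))\theta}\Psi.
\]
\end{thm}

Let $\phi:\R^{p+d}\to\R$ be $C^1$. Let $\tau_N$ and $\tau_*$ be the first times at which $\phi(X_N)\le0$ and $\phi(x)\le0$ respectively, and write $x_*=x(\tau_*)$.

\begin{thm}\label{exit}
Suppose that $\phi(x(0))>0$, $\tau_*<T$ and $\ip{\nabla\phi(x_*)}{F(x_*)}<0$. Then, in law,
\[
\sqrt N(\tau_N-\tau_*)\to\xi:=-\frac{\ip{\nabla\phi(x_*)}{Z(\tau_*)}}{\ip{\nabla\phi(x_*)}{F(x_*)}},
\]
and $\sqrt N(X_N(\tau_N)-x_*)\to Z(\tau_*)+\xi F(x_*)$.
\end{thm}

\section{Application to neuron models}

The Hodgkin--Huxley and Morris--Lecar models studied in \cite{PTW} have smooth transition rates and
\[
C_mf(v,\be)=I-g_L(v-V_L)-\sum_ig_i(\be)(v-V_i),
\]
where $C_m,g_L>0$ and the $g_i$ are polynomials, nonnegative on $E$. Take a compact interval containing $v(0)$, $V_L+I/g_L$ and all the $V_i$. Outside it $f$ points inwards, so (H2$'$) holds. With $a=6$ and the initial conditions \eqref{round}, inequality \eqref{main} gives $P_N(T,\Delta)\le\epsilon$ whenever
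\[
N\ge\max\Bigl(d,\ \frac{e^{4\kappa T}}{\Delta}\bigl(2+6\log\tfrac1\epsilon\bigr)\Bigr).
\]
This is an explicit number of channels that suffices for a prescribed reliability. The same inequality shows that convergence persists on windows $T=b\log N$ with $b<1/(4\kappa)$.

The first condition in \eqref{kappa} is only one-sided, which helps in multi-compartment models. When the capacitances are equal, Ohmic coupling adds $-Lv$ to $f$, where $L$ is a weighted graph Laplacian. A common interval as above still confines all the potentials, and $-\ip{v-v'}{L(v-v')}\le0$. So $\kappa$, and with it the bound, is uniform in the coupling conductances.

\section{Proof of the law of large numbers}

\subsection{The generator}

For a real or complex $C^1$ function $U(t,y)$, write
\[
\delta_\ell U(t,y)=U(t,y+\ell/N)-U(t,y),\qquad
\A U=\partial_tU+f\cdot\nabla_vU+N\sum_\ell\lambda_\ell\,\delta_\ell U,
\]
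and abbreviate $U_t=U(t,X_N(t))$. The only fact we need about the process is Dynkin's formula. It is classical \cite{Davis}, and we include its proof.

\begin{lem}\label{dynkin}
Let $\tau$ be the minimum of $T$ and the entrance time of $(t,X_N(t))$ into a closed set. If $X_N$ stays in a fixed bounded set before $\tau$, then
\[
\EE[U_\tau]=U_0+\EE\int_0^\tau(\A U)_s\,ds.
\]
\end{lem}

\begin{proof}
Let $\sigma_1<\sigma_2<\cdots$ be the jump times. Let $y(s)$ be the path without jumps and $t_0$ the value of $\tau$ on this path. By definition of the process, $S(s)=\PP[\sigma_1>s]$ satisfies $S'=-NS\sum_\ell\lambda_\ell(y(s))$, and a first jump of type $\ell$ at time $s$ has density $NS(s)\lambda_\ell(y(s))$. Hence
\begin{align*}
\EE[U_{\tau\wedge\sigma_1}]&=S(t_0)U(t_0,y(t_0))+\int_0^{t_0}NS(s)\sum_\ell\lambda_\ell(y(s))\,U(s,y(s)+\ell/N)\,ds\\
&=U_0+\int_0^{t_0}S(s)\,\A U(s,y(s))\,ds
=U_0+\EE\int_0^{\tau\wedge\sigma_1}(\A U)_s\,ds.
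\end{align*}
For the second equality, write $S(t_0)U(t_0,y(t_0))-U_0$ as the integral of a derivative. Restarting at each jump and adding gives the formula for $\tau\wedge\sigma_n$. The rates are bounded before $\tau$, so almost surely $\tau\wedge\sigma_n=\tau$ for large $n$. Bounded convergence concludes.
\end{proof}

\subsection{The test function}

\begin{lem}\label{key}
Let $W$ be a real $C^1$ function, let $a,\gamma,m>0$, and put $\tau=T\wedge\inf\{t:W_t\ge m\}$. Suppose that, before $\tau$, the process stays in a fixed bounded set and
\begin{equation}\label{cond}
\delta_\ell W\le a\ \text{ for all }\ell,\qquad \A W+\frac Na\sum_\ell\lambda_\ell(\delta_\ell W)^2\le\gamma W.
\end{equation}
Then $\PP[\sup_{t\le T}W_t>m]\le\exp\bigl((W_0-me^{-\gamma T})/a\bigr)$.
\end{lem}

\begin{proof}
Put $c(t)=e^{-\gamma t}/a\le1/a$ and $U=e^{cW}$. Since $e^u-1\le u+u^2$ for $u\le1$, we have before $\tau$
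\begin{align*}
\frac{\A U}{U}&=-\gamma cW+c\,(\partial_tW+f\cdot\nabla_vW)+N\sum_\ell\lambda_\ell\bigl(e^{c\delta_\ell W}-1\bigr)\\
&\le c\Bigl(-\gamma W+\A W+cN\sum_\ell\lambda_\ell(\delta_\ell W)^2\Bigr)\le0.
\end{align*}
So $\EE[U_\tau]\le e^{W_0/a}$ by Lemma \ref{dynkin}. If $\sup_{t\le T}W_t>m$, then $W_\tau\ge m$ by right continuity, and $U_\tau\ge e^{c(T)m}$. Apply Markov's inequality.
\end{proof}

\subsection{Proof of Theorem \ref{LLN}}

Take $z=y-x(t)$, $W=1+N|z|^2$ and $m=1+N\Delta$. Before $\tau$ we have $|z|<\sqrt\Delta\le1$, so the process is in $K$. Expanding the square gives $\delta_\ell W=2\ip z\ell+2/N$. Therefore
\[
|\delta_\ell W|\le\sqrt8\,|z|+2/N\le a,\qquad
N(\delta_\ell W)^2\le12\,(N|z|^2+1/N)\le12W,
\]
by the Cauchy--Schwarz inequality. By \eqref{kappa},
\[
\A W=2N\ip{z}{F(y)-F(x(t))}+2\sum_\ell\lambda_\ell(y)\le2\kappa W.
\]
Thus \eqref{cond} holds with $\gamma=2\kappa+12\kappa/a$, and Lemma \ref{key} gives \eqref{main}.

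The choice $a=6$ is always allowed and gives convergence in probability. If $\Delta<16\kappa^2T^2$, the choice $a=12\kappa T$ is allowed for large $N$. Then $\gamma T=2\kappa T+1$, which gives the first inequality in \eqref{speed}. The second follows from $2T\le1+T^2$. \qed

\section{Proof of the central limit theorems}

Multiply $f$ by a smooth compactly supported function of $v$ that equals $1$ for $|v|\le\rho$. This leaves $x$ and $J$ unchanged. By Theorem \ref{LLN}, it changes $X_N$ on $[0,T]$ only on an event whose probability tends to $0$. We may therefore assume that all the $X_N$ live in one compact convex subset of $E$, and we increase $\kappa$ so that \eqref{kappa} holds there.

\subsection{Langevin approximation}

We use the standard criterion for weak convergence \cite[Theorems 15.1 and 15.5]{Billingsley}. The c\`adl\`ag processes $R_N$ converge in law to the continuous process $R$ if their finite-dimensional distributions converge and, for every $\eta>0$,
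\begin{equation}\label{modulus}
\lim_{h\to0}\limsup_{N\to\infty}\PP\Bigl[\sup_{|t-t'|\le h}|R_N(t)-R_N(t')|>3\eta\Bigr]=0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{Langevin}]
Append $X_N(0)+\int_0^tF(X_N(s))\,ds$ to the continuous variable $V_N$. The enlarged process is again a hybrid system, bounded on $[0,T]$. Now $R_N$ is a linear function of the state, with $\delta_\ell R_N=\ell/\sqrt N$ and $\A R_N=0$. Fix $s\in[0,T)$ and put $\zeta(t)=R_N(t)-R_N(s)$. By the Markov property, we may apply Lemmas \ref{dynkin} and \ref{key} from time $s$, conditionally on the past $\mathcal F_s$.

For the finite-dimensional distributions, fix $\theta\in\R^{p+d}$ and take
\[
U_t=\exp\Bigl(i\ip{\theta}{\zeta(t)}+\frac12\int_s^t\ip{\theta}{G(x(r))\theta}\,dr\Bigr),
\]
which is bounded uniformly in $N$. With $u_\ell=\ip\theta\ell/\sqrt N$,
\begin{align*}
\frac{\A U}U&=\tfrac12\ip{\theta}{G(x)\theta}+N\sum_\ell\lambda_\ell(X_N)\bigl(e^{iu_\ell}-1-iu_\ell\bigr)\\
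&=\tfrac12\ip{\theta}{(G(x)-G(X_N))\theta}+O(N^{-1/2}).
\end{align*}
This is bounded, and by Theorem \ref{LLN} it tends to $0$ in probability, uniformly in time. Lemma \ref{dynkin} gives $\EE[U_t\mid\mathcal F_s]\to1$ in $L^1$. So the conditional characteristic function of $R_N(t)-R_N(s)$ tends in $L^1$ to the characteristic function of $R(t)-R(s)$, which is deterministic. Conditioning successively, from the last increment to the first, gives joint convergence of any finite number of consecutive increments to the independent increments of $R$.

For \eqref{modulus}, let $h=T/n$ and $s\in\{0,h,\dots,T-h\}$. On $[s,s+h]$ take $W=h+|\zeta|^2$ and $m=h+\eta^2$. The calculation of section 4.3 shows that, for $N$ large and while $W<m$,
\[
|\delta_\ell W|\le\frac{3\eta}{\sqrt N}+\frac2N\le h,\qquad N(\delta_\ell W)^2\le12\Bigl(|\zeta|^2+\frac1N\Bigr)\le12W,
\]
and $\A W=2\sum_\ell\lambda_\ell\le2\kappa W/h$. Lemma \ref{key} with $a=h$ and $\gamma=14\kappa/h$ yields
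\[
\PP\Bigl[\sup_{[s,s+h]}|\zeta|>\eta\Bigr]\le\exp\bigl(1-\eta^2e^{-14\kappa}/h\bigr).
\]
Two times at distance at most $h$ lie in the same grid interval or in adjacent ones. Hence the probability in \eqref{modulus} is at most $T/h$ times this bound, and the product tends to $0$ with $h$.
\end{proof}

\subsection{Functional central limit theorem and exit problem}

\begin{proof}[Proof of Theorem \ref{CLT}]
Write $\|\cdot\|$ for the supremum norm on $[0,T]$. For $N\ge r>0$, inequality \eqref{main} with $a=6$ and $\Delta=r/N$ reads
\[
\PP[\|Z_N\|^2>r]\le\exp\bigl((1+|Z_N(0)|^2-re^{-4\kappa T})/6\bigr).
\]
So $\|Z_N\|$ is bounded in probability. Let $\omega$ be the modulus of continuity of $DF$ on our compact set. The definition of $R_N$ and Taylor's formula give
\[
Z_N(t)=R_N(t)+\varepsilon_N(t)+\int_0^tJ(s)Z_N(s)\,ds,
\]
where $\|\varepsilon_N\|\le|Z_N(0)|+T\|Z_N\|\,\omega(\|Z_N\|/\sqrt N)\to0$ in probability. Let $M(t,s)$ solve $\partial_tM=J(t)M$, $M(s,s)=\mathrm{Id}$. Solving the linear equation, we get
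\[
Z_N=\Phi(R_N+\varepsilon_N),\qquad \Phi(w)(t)=w(t)+\int_0^tM(t,s)J(s)w(s)\,ds.
\]
The map $\Phi$ is continuous for $\|\cdot\|$, and Skorokhod convergence to a continuous path is uniform. By Theorem \ref{Langevin} and the continuous mapping theorem, $Z_N$ converges in law to $\Phi(R)=Z$.

Finally, $Z(t)=\int_0^tM(t,s)\,dR(s)$ is a centered Gaussian process. The covariance $\Gamma(t)$ of $Z(t)$ satisfies $\dot\Gamma=J\Gamma+\Gamma J^\top+G(x)$. Differentiating $\Psi=\exp(-\frac12\ip{\theta}{\Gamma\theta})$ gives the stated equation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exit}]
We follow the argument of \cite[Section 11.4]{EK}, which is also used in \cite{PTW}. The function $\phi(x(t))$ is positive before $\tau_*$, zero at $\tau_*$ and negative just after. So $\tau_N\to\tau_*$ and $X_N(\tau_N)\to x_*$ in probability, by Theorem \ref{LLN}. When $0<\tau_N<T$ we have $\phi(X_N(\tau_N))\le0\le\phi(X_N(\tau_N-))$. Jumps have length $\sqrt2/N$, hence $\sqrt N\phi(X_N(\tau_N))\to0$ in probability.

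Put $\xi_N=\sqrt N(\tau_N-\tau_*)$, and let $o_P(1)$ denote terms that tend to $0$ in probability. Then
\begin{equation}\label{loc}
\sqrt N(X_N(\tau_N)-x_*)=Z_N(\tau_N)+\xi_N\bigl(F(x_*)+o_P(1)\bigr).
\end{equation}
By the mean value theorem, the scalar product of \eqref{loc} with a vector $\nabla\phi(x_*)+o_P(1)$ equals $\sqrt N\phi(X_N(\tau_N))=o_P(1)$. Since $Z$ is continuous, $Z_N(\tau_N)$ converges in law to $Z(\tau_*)$. Solving for $\xi_N$ gives
\[
\xi_N=-\frac{\ip{\nabla\phi(x_*)}{Z_N(\tau_N)}}{\ip{\nabla\phi(x_*)}{F(x_*)}}+o_P(1).
\]
This proves the first limit, and substitution in \eqref{loc} proves the second.
\end{proof}

\end{document}
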